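# A short proof of the Batchelor–Howells–Townsend spectrum in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jolly and Wirosoetisno proved that a passive tracer advected by a small random velocity on the three-dimensional torus has the Batchelor–Howells–Townsend spectrum. We give a short, self-contained proof that treats their static and time-dependent theorems together. It rests on one convolution inequality, the cubic symmetry of the lattice, and a variance identity for independent random vectors. The velocity need not be small.

## 1. Introduction

Batchelor, Howells and Townsend [1] predicted that, where diffusion dominates, a tracer $\theta$ advected by a velocity $u$ satisfies $|\theta_k|^2\propto|k|^{-4}|u_k|^2$. The rigorous results for synthetic random velocities are due to Jolly and Wirosoetisno. They treated small velocities in two dimensions in [2], small velocities in three dimensions in [3], and large static velocities in two dimensions in [4]. To my knowledge, [3] contains the only previous proof in three dimensions.

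For $|u_k|\sim|k|^\beta$ with $\beta<-2$, they write $\theta=-\Delta^{-1}g+\vartheta+\delta\theta$, where $g$ is the source and $\vartheta$ is linear in $u$. Theorem 1 of [3] concerns static velocities. It gives the mean of the dyadic spectrum of $\vartheta$, bounds its variance, and bounds $\delta\theta$. Theorem 2 of [3] concerns time-dependent velocities and computes $\lim_{t\to\infty}\mathbb E|\vartheta_k(t)|^2$.

**What is new.** We prove both theorems, with each main step replaced by a shorter one.

| Step | In [3] | Here |
|---|---|---|
| Remainder | Convolution sums estimated over ten regions | One inequality with a two-line proof |
| Mean | Integration in spherical coordinates over shifted shells | A cross-product identity and lattice symmetry |
| Variance | Eighteen families of fourth-moment terms | One Hilbert-space identity |
| Time dependence | A separate proof, with the time integral quoted from [2] | The same proof, with the integral computed |

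The argument also removes the smallness hypothesis, admits rougher sources, and bounds the remainder and the variance uniformly in time. Section 4 derives the statements of [3] and records the corrections their printed form needs. Section 5 adds an almost-sure law for the full static solution.

**Credit.** The decomposition of $\theta$, the use of modewise bounds, and the use of $H^{1/2}\subset L^3$ come from [2, 3]. The cross product plays the role of the wedge product in [2]. Combining an energy bound for low modes with a power-law bound for Galerkin approximations follows Mattingly and Sinai [5]; see also [6]. The variance identity is a simple case of Hoeffding's decomposition [7]. No result of these papers is assumed.

## 2. Setting and theorem

Functions on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ are real and have mean zero. Wavevectors range over $\mathbb Z^3\setminus\{0\}$, and $\|\phi\|^2=\sum_k|\phi_k|^2$. Let $P_\kappa$ be the Fourier projection onto the shell $A=\{k:\kappa\le|k|<2\kappa\}$, and put

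$$S_\sigma=\int_{\kappa\le|x|<2\kappa}|x|^{\sigma-3}\,dx=4\pi\,\frac{2^\sigma-1}{\sigma}\,\kappa^\sigma .$$

With $\theta^0=-\Delta^{-1}g$, the static and evolution problems are

$$u\cdot\nabla\theta=\Delta\theta+g, \tag{S}$$

$$\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+g,\qquad\theta(0)=\theta^0. \tag{E}$$

Solutions are weak solutions in $H^1$ for (S), and in $C_tL^2\cap L^2_{t,\mathrm{loc}}H^1$ for (E).

**The velocity.** Let $e_m,f_m$ be a real orthonormal basis of $m^\perp$, with $e_{-m}=e_m$ and $f_{-m}=f_m$. Set

$$u_m(t)=|m|^\beta\big(U_ee_mV_m(t)+U_ff_mW_m(t)\big).$$

The complex processes $V_m,W_m$ are measurable, centred and bounded by $\Xi$, with fourth absolute moment $\varsigma$. They satisfy $V_{-m}=\overline{V_m}$ and $W_{-m}=\overline{W_m}$. They are proper and uncorrelated, meaning that for all $m,m',s,t$,

$$\mathbb EV_m(s)\overline{V_{m'}(t)}=\mathbb EW_m(s)\overline{W_{m'}(t)}=\delta_{mm'}\Phi(\chi_m|s-t|),\qquad \mathbb EV_m(s)\overline{W_{m'}(t)}=0. \tag{1}$$

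Here $\chi_m=\chi_{-m}\ge0$, $\Phi\in C^n([0,\infty))$ with $n\ge1$, $\Phi(0)=1$ and $|\Phi|\le1$. In particular $|\Phi(s)-1|\le c_\Phi s$ for some constant $c_\Phi$. For (S), nothing depends on time and $\chi_m=0$. In both cases

$$|u_m(t)|\le M|m|^\beta,\qquad M=\Xi\,(U_e^2+U_f^2)^{1/2}.$$

**The source.** Let $\theta^0_j=-\gamma_jZ_j$. The $\gamma_j=\overline{\gamma_{-j}}$ are deterministic, with $\gamma_0=0$ and $|\gamma_j|\le c_g|j|^\alpha$ for $|j|\ge\kappa_g$. The $Z_j=\overline{Z_{-j}}$ are uniformly bounded and independent of $u$, with $\mathbb E|Z_j|^2=1$. A deterministic source is the case $Z_j\equiv1$. Put

$$a_j=|j||\gamma_j|,\qquad G_1=\sum_ja_j,\qquad G_2^2=\sum_ja_j^2 .$$

When $\alpha<\beta-2$, there is a constant $\Gamma$, depending only on the source, such that $|\theta^0_j|\le\Gamma|j|^{\beta-2}$.

**One equation for both problems.** Define

$$H_kF=F\quad\text{for (S)},\qquad (H_kF)(t)=|k|^2\int_0^te^{-|k|^2s}F(t-s)\,ds\quad\text{for (E)}.$$

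In both cases $H_k$ integrates against a positive measure of mass at most $1$. Both problems read $\theta=\theta^0+L\theta$, where

$$(L\phi)_k=-\mathrm i\,|k|^{-2}H_k\sum_{j\ne k}(u_{k-j}\cdot j)\,\phi_j . \tag{2}$$

As in [3], set $\vartheta=L\theta^0$ and $\delta\theta=\theta-\theta^0-\vartheta$. Write $E_k=\mathbb E|\vartheta_k|^2$ for (S), and $E_k=\lim_{t\to\infty}\mathbb E|\vartheta_k(t)|^2$ for (E). The constants $C$, $C_0$ and $b$ depend only on $\beta$.

**Theorem.** *Let $\beta<-2$ and $\alpha<\beta-2$. The following hold for both (S) and (E).*

**(a) Remainder.** *For each realisation there is a unique solution $\theta$. For all $\kappa\ge1$ and all times,*

$$\|P_\kappa\delta\theta\|^2\le C\,\Gamma^2M^4(1+M)^{2b}\,\kappa^{2\beta-1}.$$

*For (E), the iterates $\theta^{(0)}=\theta^0$, $\theta^{(\ell+1)}=\theta^0+L\theta^{(\ell)}$ converge to $\theta$ in $C^1(\mathbb T^3)$, locally uniformly in time.*

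**(b) Single modes.** *Put $h_{kj}=\chi_{k-j}/|k|^2$ and $\Lambda(h)=\int_0^\infty e^{-\tau}\Phi(h\tau)\,d\tau$. Then*

$$E_k=|k|^{-4}\sum_{j\ne k}\big[U_e^2(e_{k-j}\cdot j)^2+U_f^2(f_{k-j}\cdot j)^2\big]\,|k-j|^{2\beta}|\gamma_j|^2\,\Lambda(h_{kj}). \tag{3}$$

*We have $|\Lambda|\le1$ and $|\Lambda(h)-1|\le c_\Phi h$. For $h>0$, whenever the integral below converges,*

$$\Lambda(h)=\sum_{i=0}^{n-1}h^i\Phi^{(i)}(0)+h^{n-1}\int_0^\infty e^{-s/h}\Phi^{(n)}(s)\,ds. \tag{4}$$

**(c) Mean.** *Let $U_e=U_f=U$ and $\kappa\ge\max\{4,\kappa_g^2\}$. Put $\eta_\kappa=c_\Phi\kappa^{-2}\max_{|m|\le3\kappa}\chi_m$, which is zero for (S). Then*

$$\sum_{k\in A}E_k=\frac23U^2S_{2\beta-1}\sum_{|j|<\sqrt\kappa}a_j^2+\mathcal E,$$

$$|\mathcal E|\le CU^2\bigg(c_g^2\kappa^{\alpha+\beta+1}+\kappa^{2\beta-1}\sum_{|j|<\sqrt\kappa}a_j^2\Big(\frac{|j|}{\kappa}+\eta_\kappa\Big)\bigg).$$

**(d) Variance.** *Let $U_e=U_f=U$, and let the source be deterministic with $c_g=0$. Suppose the $V_m,W_m$, with one $m$ taken from each pair $\pm m$, are independent. Then as $\kappa\to\infty$, uniformly in time,*

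$$\operatorname{Var}\|P_\kappa\vartheta\|^2\le(2+o(1))\,U^4S_{4\beta-5}\,G_2^2\,\big(G_1^2+\varsigma G_2^2\big).$$

## 3. Proof

### 3.1. Proof of (a)

Put $r=2-\beta>4$, and let $p$ be the midpoint of the interval $(\max\{4,r-1\},\,r)$. Write $[\phi]_\sigma=\sup_{k,t}|k|^\sigma|\phi_k(t)|$.

**The convolution inequality.** We claim that

$$\sum_{j\ne k}|k-j|^\beta|j|^{1-p}\le C_0|k|^\beta . \tag{5}$$

Let $x$ be the larger and $y$ the smaller of $|k-j|$ and $|j|$. Since $1-p<\beta<0$ and $x\ge|k|/2$, the summand is at most

$$x^\beta y^{1-p}\le(|k|/2)^\beta\big(|j|^{1-p}+|k-j|^{1-p}\big).$$

Summing gives (5), because $p>4$. By (2) and (5), $L$ improves decay:

$$[L\phi]_r\le C_0M[\phi]_p\le C_0M[\phi]_r . \tag{6}$$

**Existence and decay.** Assume $M>0$, since otherwise $\theta=\theta^0$. Let $\Pi_N$ project onto $|k|\le N$, and consider the finite linear system $\psi=\Pi_N(\theta^0+L\psi)$. This is the Galerkin truncation of (S) or (E).

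Test the truncated differential equation with $\psi$. The advection term vanishes because $\operatorname{div}u=0$, and $\langle g,\psi\rangle=\langle\nabla\theta^0,\nabla\psi\rangle$. Hence

$$\tfrac{d}{dt}\|\psi\|^2+\|\nabla\psi\|^2\le\|\nabla\theta^0\|^2, \tag{7}$$

with no time derivative for (S). For (S), this shows that the system is injective and hence solvable. For (E), it is a linear ODE with bounded coefficients. In both cases Poincaré's inequality and (7) give

$$[\psi]_0\le\sup_t\|\psi\|\le\|\nabla\theta^0\|\le C\Gamma .$$

In particular $[\psi]_r<\infty$, since $\psi$ has finitely many modes.

For any $R>0$, separating $|k|\le R$ from $|k|>R$ gives $[\psi]_p\le R^p[\psi]_0+R^{p-r}[\psi]_r$. Choose $R^{r-p}=2C_0M$. Then (6) yields

$$[\psi]_r\le\Gamma+\tfrac12R^r[\psi]_0+\tfrac12[\psi]_r .$$

Therefore, with $b=r/(r-p)$ and uniformly in $N$,

$$[\psi]_r\le C\,\Gamma(1+M)^b. \tag{8}$$

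By the equation and (5), each $\psi_k$ is also Lipschitz in time, uniformly in $N$. So a diagonal subsequence converges coefficientwise, locally uniformly in time, to a function $\theta$ satisfying (8). Dominated convergence in (2) gives $\theta=\theta^0+L\theta$. Since $r>4$, $\theta$ is continuous in time with values in $C^1(\mathbb T^3)$, and it is a solution.

**Uniqueness.** Since $\beta<-2$, $u$ is bounded in $H^{1/2}\subset L^3$. Together with $H^1\subset L^6$, this gives $|\langle u\cdot\nabla v,w\rangle|\le CM\|\nabla v\|\|\nabla w\|$. So the equation for the difference of two solutions may be tested with that difference, and the advection term vanishes by density. The difference satisfies (7) with zero data, so it is zero. In particular the whole Galerkin sequence converges, and $\theta$ is measurable in the random data.

**The remainder.** We have $\delta\theta=L(\theta-\theta^0)=L^2\theta$. By (6) and (8),

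$$|\delta\theta_k|\le C\,\Gamma M^2(1+M)^b|k|^{\beta-2}.$$

Squaring and summing over the $O(\kappa^3)$ points of $A$ gives the stated bound.

**The iterates.** For (E), suppose $|\phi_j(t)|\le e^{\lambda t}|j|^{-p}$ for all $j$ and $t$. By (2) and (5),

$$|(L\phi)_k(t)|\le C_0M\,e^{\lambda t}\frac{|k|^\beta}{|k|^2+\lambda}\le\tfrac12e^{\lambda t}|k|^{-p}.$$

The last inequality holds for all $k$ once $\lambda$ is large, because $p+\beta<2$. Hence $\theta-\theta^{(\ell)}=L^{\ell+1}\theta$ has coefficients bounded by $2^{-\ell-1}[\theta]_p\,e^{\lambda t}|k|^{-p}$. As $p>4$, this gives convergence in $C^1$. ∎

### 3.2. Proof of (b)

By (2),

$$\vartheta_k=\mathrm i\,|k|^{-2}\sum_{j\ne k}\gamma_jZ_j\,(H_ku_{k-j})\cdot j. \tag{9}$$

The series converges absolutely, uniformly in time and in the realisation. By (1) and the independence of $Z$ and $u$, its terms are orthogonal in $L^2(\mathbb P)$. This gives (3) for (S), where $\Lambda(0)=1$.

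For (E), the $j$th term of $\mathbb E|\vartheta_k(t)|^2$ is the static term multiplied by

$$\int_0^{|k|^2t}\!\!\int_0^{|k|^2t}e^{-x-y}\,\Phi(h_{kj}|x-y|)\,dx\,dy .$$

This factor is bounded by $1$. By symmetry and the substitution $x=y+\tau$, its limit as $t\to\infty$ is

$$2\int_0^\infty e^{-2y}\,dy\int_0^\infty e^{-\tau}\Phi(h_{kj}\tau)\,d\tau=\Lambda(h_{kj}).$$

Dominated convergence proves (3). The two bounds on $\Lambda$ follow from those on $\Phi$.

For (4), put $B(s)=e^{-s/h}\sum_{i<n}h^i\Phi^{(i)}(s)$. Its derivative telescopes:

$$B'(s)=e^{-s/h}\big(h^{n-1}\Phi^{(n)}(s)-h^{-1}\Phi(s)\big).$$

So $B(\infty)$ exists if the integral in (4) converges. To find it, take a smooth bump function $\rho$ of integral $1$. Moving all derivatives off the bounded function $\Phi$ shows that $\int B(s)\rho(s-T)\,ds=O(e^{-T/h})$ as $T\to\infty$. Thus $B(\infty)=0$, and integrating $B'$ gives (4). ∎

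### 3.3. Proof of (c)

For $\kappa\ge4$ and fixed $\sigma<0$,

$$\sum_{k\in A}|k|^{\sigma-3}=S_\sigma\big(1+O(1/\kappa)\big). \tag{10}$$

Indeed, replacing each term by the integral over the unit cube centred at $k$ costs a relative error $O(1/\kappa)$. The union of these cubes differs from the solid shell by a set of volume $O(\kappa^2)$, on which $|x|\asymp\kappa$.

Since $e_{k-j},f_{k-j}$ is an orthonormal basis of $(k-j)^\perp$, and $(k-j)\times j=k\times j$,

$$(e_{k-j}\cdot j)^2+(f_{k-j}\cdot j)^2=\frac{|k\times j|^2}{|k-j|^2}\le|j|^2. \tag{11}$$

**Terms with $|j|<\sqrt\kappa$.** For $k\in A$ we have $|j|\le|k|/2$ and $|k-j|\le3\kappa$. By (11) and the bounds on $\Lambda$, the $j$th term of (3) is

$$U^2|\gamma_j|^2\,|k|^{2\beta-6}\,|k\times j|^2\,\big(1+O(|j|/\kappa+\eta_\kappa)\big).$$

The shell $A$ is invariant under permutations and sign changes of the coordinates. Hence the matrix $\sum_{k\in A}|k|^{2\beta-6}kk^{\mathsf T}$ is a multiple of the identity, and its trace identifies the multiple. Since $|k\times j|^2=|k|^2|j|^2-(k\cdot j)^2$, we obtain the exact identity

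$$\sum_{k\in A}|k|^{2\beta-6}|k\times j|^2=\frac23|j|^2\sum_{k\in A}|k|^{2\beta-4}.$$

With (10), this gives the main term and the second error term.

**Terms with $|j|\ge\sqrt\kappa$.** Here $|j|\ge\kappa_g$. Since $\alpha+r<0$ and $p<r$, we have $a_j\le c_g\kappa^{(\alpha+r)/2}|j|^{1-p}$. By (11) and (5), the total absolute contribution of these terms is at most

$$U^2\sum_{k\in A}|k|^{-4}\Big(\sum_{|j|\ge\sqrt\kappa,\ j\ne k}|k-j|^\beta a_j\Big)^2\le CU^2c_g^2\,\kappa^{\alpha+r}\kappa^{2\beta-1}=CU^2c_g^2\,\kappa^{\alpha+\beta+1}.\qquad∎$$

### 3.4. Proof of (d)

Let $\xi_\mu$ be finitely many independent, centred, bounded random vectors in a Euclidean space, with covariance matrices $K_\mu$. The summands in

$$\Big\|\sum_\mu\xi_\mu\Big\|^2=\sum_\mu\|\xi_\mu\|^2+2\sum_{\mu<\nu}\langle\xi_\mu,\xi_\nu\rangle$$

are pairwise uncorrelated. Hence, with $K=\sum_\mu K_\mu$,

$$\operatorname{Var}\Big\|\sum_\mu\xi_\mu\Big\|^2=\sum_\mu\operatorname{Var}\|\xi_\mu\|^2+2\sum_{\mu\ne\nu}\operatorname{tr}(K_\mu K_\nu)\le\sum_\mu\mathbb E\|\xi_\mu\|^4+2\operatorname{tr}K^2. \tag{12}$$

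Apply this to $P_\kappa\vartheta=\sum_\mu\xi_\mu$, where each real function $\xi_\mu$ is the contribution to (9) of one pair $V_{\pm m}$ or one pair $W_{\pm m}$. Put

$$T_{km}=|U|\,|k|^{-2}|m|^\beta a_{k-m}.$$

Below, $k$ and $l$ range over $A$.

In the Fourier basis, $K$ has entries $\mathbb E\vartheta_k\overline{\vartheta_l}$. By (1) and (9), their moduli are at most $\sum_mT_{km}T_{lm}$.

Next let $\kappa\ge\kappa_g$. Then $\gamma_{k-m}$ and $\gamma_{k+m}$ cannot both be nonzero. So the contribution of $V_{\pm m}$ satisfies

$$\|\xi_\mu\|^2=2U^2|m|^{2\beta}\sum_k|k|^{-4}|\gamma_{k-m}|^2\big(e_m\cdot(k-m)\big)^2\,|H_kV_m|^2,$$

and likewise for $W_{\pm m}$ with $f_m$. By Jensen's inequality, $H_kV_m$ and $H_kW_m$ have fourth absolute moments at most $\varsigma$. By Cauchy–Schwarz and (11), the two corresponding values of $\mathbb E\|\xi_\mu\|^4$ add up to at most $4\varsigma(\sum_kT_{km}^2)^2$. Each pair $\pm m$ is counted once, so (12) gives

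$$\operatorname{Var}\|P_\kappa\vartheta\|^2\le2\varsigma\sum_{k,l,m}(T_{km}T_{lm})^2+2\sum_{k,l}\Big(\sum_mT_{km}T_{lm}\Big)^2 .$$

If $T_{km}T_{lm}\ne0$, then $m$ and $l$ lie within $2\kappa_g$ of $k$. Thus, uniformly,

$$T_{km}T_{lm}\le(1+o(1))\,U^2|k|^{2\beta-4}a_{k-m}a_{l-m}.$$

Summing over $l$ and $m$, we get

$$\operatorname{Var}\|P_\kappa\vartheta\|^2\le(2+o(1))\,U^4\big(\varsigma G_2^4+\|a*a\|_{\ell^2}^2\big)\sum_{k\in A}|k|^{4\beta-8}.$$

Young's inequality $\|a*a\|_{\ell^2}\le G_1G_2$ and (10) finish the proof. ∎

## 4. Recovering the statements of [3]

We refer to the arXiv version of [3]. Its hypothesis $\alpha<2\min\{\beta,-3\}-1$ implies $\alpha<\beta-4$, and its range $\kappa\ge4\kappa_g^2$ lies within ours. In its notation, $G_1=\|\nabla^{-1}g\|_{l_1}$ and $G_2=\|\nabla^{-1}g\|_{L^2}$, the latter taken in mean square for a random source.

**Theorem 1: the mean.** Part (c), with $\eta_\kappa=0$, gives

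$$\mathbb E\|P_\kappa\vartheta\|^2=\kappa^{2\beta-1}\,\frac{8\pi U^2}{3}\,\frac{2^{2\beta-1}-1}{2\beta-1}\sum_{|j|<\sqrt\kappa}a_j^2+\mathcal E,\qquad|\mathcal E|\le CU^2\big(c_g^2\kappa^\alpha+G_2^2\kappa^{2\beta-3/2}\big).$$

It also gives $\mathcal E=O(\kappa^{2\beta-2})$ for finite-mode sources.

**Theorem 1: the remainder.** The smallness condition of [3] is $\varepsilon=4U\Xi\varpi<1$. Here $\varpi$ is a constant such that, for all $k$,

$$\sum_{j\ne k}|k-j|^\beta|j|^{-1}w_j\le\varpi w_k,\qquad w_k=\min\{1,(|k|/2\kappa_g)^\beta\}.$$

The single term with $|j|=1$ and $k=2j$ shows that $\varpi\ge1$. So $M=\sqrt2\,U\Xi\le\varepsilon<1$. Part (a) then gives existence, uniqueness and the required bound

$$\|P_\kappa\delta\theta\|^2\le\varepsilon^2\,C\Gamma^2\,U^2\Xi^2\kappa^{2\beta-1}.$$

**Theorem 1: the variance.** The static modes are independent in [3]. Since $G_2\le G_1$ and $\varsigma\ge1$, we have $G_1^2+\varsigma G_2^2\le2\{G_1^2+(\varsigma-1)G_2^2\}$. Part (d) therefore gives the stated constant:

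$$\operatorname{Var}\|P_\kappa\vartheta\|^2\le(1+o(1))\,\kappa^{4\beta-5}\,16\pi U^4\,\frac{2^{4\beta-5}-1}{4\beta-5}\,G_2^2\big\{G_1^2+(\varsigma-1)G_2^2\big\}.$$

**Theorem 2.** Convergence of the iteration and the decomposition are in (a). The limit formula is (3) with (4). By (b), $E_k$ differs from its static value by a relative error of at most $c_\Phi\sup_m\chi_m/\kappa^2$ for $k\in A$. This is the asserted reduction to the static case. By (c), the static shell asymptotics already hold when $\chi_m=o(|m|^2)$, since then $\eta_\kappa\to0$.

**Corrections and conventions.** Four points in the printed statements need care.

1. *The frame.* The Craya–Herring vector $e_m$ of [3] is odd in $m$. For $u$ to be real, its sign must be reversed on a half-space, as we have done. This does not change (3).

2. *A misprint.* The coefficient of the integral in (4) is $\chi_{k-j}^{n-1}/|k|^{2n-2}$, whereas [3] prints $\chi_{k-j}^{n-1}/|k|^{2n}$. The example $\Phi(s)=e^{-s}$, for which $\Lambda(h)=1/(1+h)$, confirms the former.

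3. *Random sources.* The variance bound is for deterministic sources, as in the proof in [3]. By conditioning on $Z$, it also holds when all $|Z_j|=1$, because the conditional mean is then constant. It fails for general random sources. For a source with modes $\pm j$ only, $Q=\|P_\kappa\vartheta\|^2$ satisfies $\mathbb E(Q\mid Z)=|Z_j|^2\,\mathbb EQ$. Hence $\operatorname{Var}Q\ge(\mathbb EQ)^2\operatorname{Var}|Z_j|^2$.

4. *Normalisation.* Only the variance bound depends on how $L^2$ is normalised, because it mixes $\ell^1$ and $L^2$ norms. We use $\|\phi\|^2=\sum|\phi_k|^2$, as does the first line of the variance computation in [3]. With unnormalised Lebesgue measure the printed bound fails.

   To see this, take (S) with $g=2\cos x_3$ and $\varsigma=1$, and let $z=(0,0,1)$. In the frame of [3], $|\vartheta_k|^2$ is a constant plus $2c_k\operatorname{Re}(W_{k-z}\overline{W_{k+z}})$, where $|c_k|=U^2|k|^{2\beta-4}(1-k_3^2/|k|^2+o(1))$. These terms are uncorrelated for distinct pairs $\pm k$. So $\operatorname{Var}Q=4\sum_{k\in A}c_k^2\sim\frac{32}{15}U^4S_{4\beta-5}$. The unnormalised reading would require the constant to be at most $32/(2\pi)^3$.

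## 5. A by-product: the law for the full solution

In (a), as in [3], the bound on $\delta\theta$ has the same order in $\kappa$ as the main term. It is therefore negligible only for small $U$. The estimates above also give the exact asymptotics of $\theta$ for every $U$.

**Corollary.** *Consider (S) with $\beta<-2$, $\alpha<\beta-2$, $U_e=U_f=U$, and independent modes as in (d). Almost surely, as $\kappa\to\infty$ through the integers,*

$$\frac{\|P_\kappa\theta\|^2}{S_{2\beta-1}}\longrightarrow\frac23U^2\|\nabla\theta\|^2 .$$

*Proof.* Consider the seminorms

$$N_\kappa(\phi)=S_{2\beta-1}^{-1/2}\|P_\kappa L\phi\|,\qquad N(\phi)=\sqrt{2/3}\,|U|\,\|\nabla\phi\|.$$

By (6) and $p>4$, they are all bounded by $CM[\phi]_p$.

For a fixed trigonometric polynomial $\phi$, apply (c) and (d) to the source $-\Delta\phi$. They show that $N_\kappa(\phi)^2$ has mean tending to $N(\phi)^2$ and variance $O(\kappa^{-3})$. By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely $N_\kappa(\phi)\to N(\phi)$ simultaneously for all such $\phi$ with coefficients in $\mathbb Q+\mathrm i\mathbb Q$.

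The uniform bound extends this convergence to the $[\cdot]_p$-closure of these polynomials. That closure contains $\theta$, because $[\theta]_r<\infty$ and $r>p$. Finally, $\theta=\theta^0+L\theta$ and $\|P_\kappa\theta^0\|^2=O(\kappa^{2\alpha+3})=o(\kappa^{2\beta-1})$. ∎

As in [3], all results here require $\beta<-2$. They do not cover the Kolmogorov exponent $\beta=-11/6$.
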